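# An S-transform for free n-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica and Speicher described the componentwise product of two free $n$-tuples by sums over non-crossing partitions. They asked whether Voiculescu's S-transform extends to this setting. For tracial distributions we show that an $n$-variable version of Voiculescu's formula is multiplicative, with no twist, at commuting arguments. More generally, at every tuple of matrices that is rigid in the sense of Katz, it splits into factors that are each multiplicative. These factors determine the whole joint distribution, and rigidity is necessary for the splitting. For arbitrary distributions with nonzero means we prove a twisted product formula. We also prove that no continuous, faithful, untwisted transform of all such distributions into matrices of power series of bounded size exists.

## 1. Introduction

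### 1.1 The Nica–Speicher theorem

Let $A=\mathbb C\langle\langle z_1,\dots,z_n\rangle\rangle$, let $\Theta\subset A$ be the set of series without constant term, and put $s=z_1+\dots+z_n$. The joint distribution $\mu$ of a tuple $(a_1,\dots,a_n)$ has a moment series $M_\mu\in\Theta$ and a free cumulant series $R_\mu\in\Theta$. If $(b_1,\dots,b_n)$ is free from this tuple and has distribution $\nu$, then $\mu\boxtimes\nu$ denotes the distribution of $(a_1b_1,\dots,a_nb_n)$.

For a word $w$ of length $k$ and $\pi\in NC(k)$, let $f[w;\pi]$ be the product, over the blocks of $\pi$, of the coefficients in $f$ of the corresponding subwords of $w$. Theorem 1.4 of [NS] states that

$$R_{\mu\boxtimes\nu}=R_\mu\star R_\nu,\qquad f\star g:=\sum_w\sum_{\pi\in NC(|w|)}f[w;\pi]\,g[w;K(\pi)]\,z_w, \tag{1}$$

where $K$ is the Kreweras complement. We also use the following facts from [NS, §3].

- The map $\mu\mapsto R_\mu$ is a bijection onto $\Theta$.
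- The operation $\star$ is associative with unit $s$. A series is invertible exactly when all its linear coefficients are nonzero.
- $M_\mu=R_\mu\star\mathrm{Zeta}$ and $R_\mu=M_\mu\star\mathrm{Moeb}$, where $\mathrm{Zeta}=s(1-s)^{-1}$ and $\mathrm{Moeb}$ is also a series in $s$.

For $n=1$, the S-transform [V] replaces (1) by multiplication of power series. Remark 3.12 of [NS] asks for an analogue when $n\ge2$.

### 1.2 Previous results

The strongest earlier results on this question that I know are the following.

- Mastnak and Nica [MN] constructed a transform $LS$ with $LS_{\mu\boxtimes\nu}=LS_\mu+LS_\nu$, provided that $\mu\boxtimes\nu=\nu\boxtimes\mu$.
- Friedrich and McKay [FM] showed that the distributions with means one form a pro-unipotent group. They defined an S-transform as a faithful representation of this group by infinite triangular matrices.
- Dykema [D] proved the twisted formula $S_{xy}(b)=S_y(b)\,S_x(S_y(b)^{-1}bS_y(b))$ for operator-valued variables; see also [Sp, ER]. It applies to tuples through $x=\mathrm{diag}(a_i)$, with an $n\times n$ matrix argument and a matrix twist. The twist disappears over a commutative base (Aagaard; see [D]), but the diagonal base records only the individual distributions of the $a_i$.
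- Marcus [Ma] proved that $\mathbb E\det\sum x_iA_iQB_iQ^T$, for a random signed permutation matrix $Q$, depends only on $\det\sum x_iA_i$ and $\det\sum x_iB_i$. He proposed this operation as a finite analogue of $\star$. It is a finite counterpart of the case $N=1$ of Theorem B(2) below.

### 1.3 Results

For $f\in\Theta$, define $f_i,f^i\in A$ and two $n$-tuples of series by

$$f=\sum_i z_if_i=\sum_i f^iz_i,\qquad \Phi_f=(z_if_i)_{i=1}^n,\qquad \Psi_f=(f^iz_i)_{i=1}^n.$$

Call $f$ *cyclic* if $f_i=f^i$ for all $i$, that is, if its coefficients are invariant under rotation of words. Thus $\mu$ is tracial exactly when $M_\mu$ is cyclic.

Let $\mathcal D$ be the set of distributions whose $n$ means are nonzero, and let $\mathcal D^{tr}$ be the set of tracial ones. Write $\langle-1\rangle$ for the inverse under composition. For $\mu\in\mathcal D$ put $\chi=\Phi_{M_\mu}^{\langle-1\rangle}$. The series $\chi_i$ is left divisible by $z_i$, and we define

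$$S_{\mu,i}=z_i^{-1}\chi_i\cdot(1+s),\qquad T_\mu=\Psi_{R_\mu}\circ\Phi_{R_\mu}^{\langle-1\rangle}. \tag{2}$$

For $n=1$ the first formula is Voiculescu's.

**Theorem A.** The map $\mu\mapsto(S_{\mu,1},\dots,S_{\mu,n})$ is a bijection from $\mathcal D$ onto $(A^\times)^n$, and

$$S_{\mu\boxtimes\nu,i}=S_{\mu,i}\cdot(S_{\nu,i}\circ T_\mu). \tag{3}$$

The distribution $\mu$ is tracial if and only if $\sum_iS_{\mu,i}^{-1}z_iS_{\mu,i}=s$. In that case $T_{\mu,i}=S_{\mu,i}^{-1}z_iS_{\mu,i}$.

Formula (3) is a relative of Dykema's formula and rests on a similar mechanism. The important addition is the description of the tracial case. It identifies $\mathcal D^{tr}$ with an associative version of the special automorphism group of [AT], and it allows the twist to be removed.

The main new results are Theorems B, C and D. A bar denotes the image of a series in commuting variables.

**Theorem B.**

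1. For $\mu,\nu\in\mathcal D^{tr}$ we have $\bar S_{\mu\boxtimes\nu,i}=\bar S_{\mu,i}\,\bar S_{\nu,i}$. Knowing $\bar S_\mu$ is equivalent to knowing the distributions of all linear combinations $\sum c_ia_i$.
2. Fix $N$. For free tuples with tracial distributions and arbitrary means, the $(\mathrm{tr}\otimes\varphi)$-moments of all pencils $\sum Z_i\otimes a_ib_i$, with $Z_i\in M_N(\mathbb C)$, are determined by those of all pencils $\sum Z_i\otimes a_i$ and $\sum Z_i\otimes b_i$ of the same size.

For $Z=(Z_1,\dots,Z_n)\in M_N(\mathbb C)^n$, put $Z_0=Z_1+\dots+Z_n$, and let $\mathfrak c_i$ be the commutant of $Z_i$ for $0\le i\le n$. Following Katz [K], call $Z$ *rigid* if it is irreducible and

$$\sum_{i=0}^n\dim\mathfrak c_i=(n-1)N^2+2. \tag{4}$$

All scalar tuples are rigid, as are all irreducible pairs of $2\times2$ matrices.

**Theorem C (a faithful, untwisted S-transform).**

1. Let $Z$ be rigid and $\mu\in\mathcal D^{tr}$. There are unique $C_{\mu,i}\in\mathfrak c_i[[t]]^\times$, $0\le i\le n$, with $C_{\mu,0}(0)=1$, $\det C_{\mu,0}=1$ and
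$$S_{\mu,i}(tZ)=C_{\mu,i}\,C_{\mu,0}^{-1}\qquad(1\le i\le n). \tag{5}$$
For all $\mu,\nu\in\mathcal D^{tr}$ they satisfy
$$C_{\mu\boxtimes\nu,i}=C_{\mu,i}\,C_{\nu,i}\qquad(0\le i\le n).$$
2. These series, as $Z$ ranges over all rigid tuples, determine $\mu$.
3. For an arbitrary $Z\in M_N(\mathbb C)^n$, define the logarithmic derivative
$$\ell_\mu(t)=\sum_{i=1}^n\mathrm{tr}\Big(Z_i\cdot\tfrac{d}{dt}S_{\mu,i}(tZ)\cdot S_{\mu,i}(tZ)^{-1}\Big).$$
Then $\ell_{\mu\boxtimes\nu}=\ell_\mu+\ell_\nu$ for all $\mu,\nu\in\mathcal D^{tr}$ if and only if every composition factor of $Z$ is rigid. An irreducible $Z$ admits factorizations (5) for all $\mu\in\mathcal D^{tr}$ only if it is rigid.

That some family of matrix representations separates distributions already follows from [FM]. The point of Theorem C is that Voiculescu's formula itself supplies one, by evaluation and linear algebra.

The last theorem shows that bounded matrix sizes cannot suffice. Let $G$ be the group of distributions with all means one, and let $G^{tr}$ be its tracial subgroup. Continuity refers to convergence of coefficients.

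**Theorem D.** Let $n\ge2$ and $N\ge1$.

1. Some non-identity element of $G$ lies in the kernel of every continuous homomorphism $G\to GL_N(E)$, where $E$ is any of the rings $\mathbb C[[x_1,\dots,x_d]]$ or $\mathbb C\langle\langle x_1,\dots,x_d\rangle\rangle$.
2. The same holds for $G^{tr}$ and the rings $\mathbb C[[x_1,\dots,x_d]]$.

All statements concern formal series, as in [NS]. I do not know whether D(2) extends to noncommuting $x_j$.

## 2. A functional form of ⋆

The following proposition needs no hypothesis on the linear coefficients. Its proof uses the standard decomposition along the block of the first point; compare [Sp].

**Proposition 1.** For $f,g\in\Theta$ there are unique $U,V\in\Theta^n$ with

$$U_i=f^i(V)\,z_i,\qquad V_i=z_i\,g_i(U). \tag{6}$$

The series $h=f\star g$ satisfies

$$h_i=g_i(U)\,f_i(V),\qquad h^i=g^i(U)\,f^i(V). \tag{7}$$

*Proof.* The system (6) determines each homogeneous part of $U$ and $V$ from the lower ones, so it has a unique solution. We construct this solution combinatorially.

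Call a pair $(w,\pi)$ with $\pi\in NC(k)$, $k=|w|$, a *diagram*. Its *weight* is the corresponding term of (1). Regard a partition as the permutation whose cycles are its blocks in increasing order. By [NS, (2.4)],

$$K(\pi)(x)=\pi^{-1}(x+1),\qquad x+1\text{ taken modulo }k. \tag{8}$$

In particular, $\{k\}$ is a block of $K(\pi)$ if and only if $1$ and $k$ lie in the same block of $\pi$.

Let $V_i$ be the sum of the weights of the diagrams with first letter $i$ and $\{1\}\in\pi$, with the factor of that block omitted. Let $U_i$ be the sum of the weights of the diagrams with last letter $i$ and $\{k\}\in K(\pi)$, with the factor of that block omitted.

Take any diagram, and let $\{1=j_1<\dots<j_r\}$ be the block of $\pi$ containing $1$. Put $j_{r+1}=k+1$ and cut the diagram into the intervals $I_m=[j_m,j_{m+1}-1]$. The restriction $\pi_m$ of $\pi$ to $I_m$ has its first point as a singleton. This is a bijection between diagrams and nonempty sequences of diagrams of the kind counted by $V$.

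On $I_m$ the permutations $K(\pi)$ and $K(\pi_m)$ agree. Indeed, by (8) both send the last point of $I_m$ to $j_m$, and both send any other point $x$ to $\pi_m^{-1}(x+1)$. The weight of the diagram is therefore the ordered product of the reduced weights of the pieces, multiplied by the coefficient in $f$ of the word formed by their first letters. Summing over the diagrams with first letter $i$ gives

$$z_ih_i=V_i\,f_i(V).$$

The diagrams counted by $U_i$ are those whose last piece is a single point labelled $i$. Summing over these gives $U_i=f^i(V)z_i$.

Reversing the order of the points exchanges the roles of the two partitions: by (8), the complement of the mirror image of $K(\pi)$ is the mirror image of $\pi$. The mirrored argument therefore gives

$$h^iz_i=g^i(U)\,U_i,\qquad V_i=z_i\,g_i(U).$$

This proves (6). Substituting (6) and cancelling $z_i$ proves (7). ∎

By (7), cyclic series are closed under $\star$. Since Zeta and Moeb are cyclic, **$\mu$ is tracial if and only if $R_\mu$ is cyclic.**

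We will also use the following consequence of cyclicity of the trace. If $v$ is cyclic and homogeneous of degree $q$, then for matrix tuples $Z$ and $\xi$,

$$\tfrac{d}{d\varepsilon}\Big|_{0}\mathrm{tr}\,v(Z+\varepsilon\xi)=q\sum_i\mathrm{tr}\big(\xi_i\,v_i(Z)\big). \tag{9}$$

## 3. Proofs of Theorems A and B

*Proof of Theorem A.* For $f\in\Theta$ with nonzero linear coefficients, put

$$Y=\Phi_f^{\langle-1\rangle},\qquad S[f]_i=f_i(Y)^{-1},\qquad T[f]=\Psi_f\circ Y.$$

From $Y_if_i(Y)=z_i$ we get

$$Y_i=z_iS[f]_i,\qquad S[f]_i^{-1}z_iS[f]_i=f_i(Y)Y_i. \tag{10}$$

Thus compositional inversion is an involution of the set of tuples $(z_iF_i)_i$ with $F_i\in A^\times$. Each such tuple equals $\Phi_f$ for exactly one $f$. Hence $f\mapsto S[f]$ is a bijection onto $(A^\times)^n$.

Let $g$ also have nonzero linear coefficients, and let $h=f\star g$. Proposition 1 gives $\Phi_h=\Phi_f\circ V$. It also gives $U_ig_i(U)=f^i(V)V_i$, that is, $\Phi_g\circ U=\Psi_f\circ V$. Therefore

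$$V\circ\Phi_h^{\langle-1\rangle}=\Phi_f^{\langle-1\rangle},\qquad U\circ\Phi_h^{\langle-1\rangle}=\Phi_g^{\langle-1\rangle}\circ T[f].$$

Compose $h_i=g_i(U)f_i(V)$ with $\Phi_h^{\langle-1\rangle}$ and take multiplicative inverses. The result is

$$S[f\star g]_i=S[f]_i\cdot(S[g]_i\circ T[f]). \tag{11}$$

We have $\Phi_{\rm Zeta}=(z_i(1-s)^{-1})_i$, with inverse $(z_i(1+s)^{-1})_i$. So $S[\mathrm{Zeta}]_i=(1+s)^{-1}$. Also $s\circ T[f]=s$, because $s\circ\Psi_f=f=s\circ\Phi_f$. Now (11) gives $S[M_\mu]_i=S[R_\mu]_i(1+s)^{-1}$. Comparing with (2) and (10), we find

$$S_\mu=S[R_\mu].$$

The bijectivity statement follows, and (3) follows from (1) and (11).

Finally, by (10) the equation $\sum S[f]_i^{-1}z_iS[f]_i=s$ reads $\sum f_i(Y)Y_i=s$. After composition with $\Phi_f$ it becomes $\sum f_iz_i=f$, which says that $f$ is cyclic. In that case $T[f]_i=f_i(Y)Y_i$, and (10) gives the stated form of $T_\mu$. ∎

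*Proof of Theorem B.* (1) For tracial $\mu$, Theorem A gives $\bar T_{\mu,i}=z_i$. So (3) becomes the product formula.

By (2), knowing $\bar S_\mu$ is equivalent to knowing the commutative images of the series $(M_\mu)_i$. By (9) with scalar arguments, this is equivalent to knowing $\bar M_\mu$. The degree $k$ part of $\bar M_\mu$, evaluated at $c\in\mathbb C^n$, is $\varphi((\sum c_ia_i)^k)$.

(2) Let $\mathcal I_N\subset A$ consist of the series all of whose homogeneous parts vanish on $M_N(\mathbb C)^n$. This is a closed ideal, stable under substitution of elements of $\Theta$.

For cyclic $f,f'$, write $f\sim f'$ if their homogeneous parts have equal traces on $M_N(\mathbb C)^n$. By (9), this holds exactly when $f_i-f_i'\in\mathcal I_N$ for all $i$.

Suppose that $f\sim f'$ and $g\sim g'$. Solving (6) by iteration shows that the corresponding solutions agree modulo $\mathcal I_N$. Then (7) gives $f\star g\sim f'\star g'$. Apply this to

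$$M_{\mu\boxtimes\nu}=M_\mu\star\mathrm{Moeb}\star M_\nu.\qquad∎$$

**Traciality is needed.** Take $n=2$ and $R_\mu=s+z_1z_2-z_2z_1$. All linear combinations have the same distributions as for the constant pair $(1,1)$. But by (1), the cubic part of $\overline{R_\mu\star R_\mu}$ is $z_1^2z_2+z_1z_2^2\ne0$.

**Example.** Let $p_1,\dots,p_n$ be mutually orthogonal projections of traces $\alpha_i\neq0$. Then $\Phi_{M}=(\alpha_iz_i/(1-z_i))_i$, so $\bar S_i=(1+s)/(\alpha_i+z_i)$.

Now take $m$ free families $(p_i^{(r)})_i$ of this kind, and put $x=\sum_ip_i^{(1)}\cdots p_i^{(m)}$. Theorem B gives $\sum_{k\ge1}\varphi(x^k)t^k=w_1+\dots+w_n$, where the $w_i\in t\mathbb C[[t]]$ solve the scalar equations

$$w_i\,(1+w_1+\dots+w_n)^{m-1}=t\prod_{r=1}^m\big(\alpha_i^{(r)}+w_i\big).$$

## 4. Rigid tuples: proof of Theorem C(1) and C(2)

We begin with the standard infinitesimal form of rigidity.

**Lemma 2.** An irreducible tuple $Z$ is rigid if and only if it has the following property.

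> (R) Whenever $\sum_{i=1}^n[Z_i,X_i]=0$, there are $c_i\in\mathfrak c_i$, $0\le i\le n$, with $X_i=c_i-c_0$ for $1\le i\le n$.

*Proof.* Consider the map $(X_i)\mapsto\sum[Z_i,X_i]$. The annihilator of its image under the trace form is the joint commutant of the $Z_i$, which is $\mathbb C$. Its kernel therefore has dimension $(n-1)N^2+1$.

The tuples $(c_i-c_0)_i$ lie in this kernel. They form a space of dimension $\sum_{i=0}^n\dim\mathfrak c_i-1$. The two dimensions agree exactly when (4) holds. ∎

*Proof of C(1).* Put $S_i=S_{\mu,i}(tZ)$. By Theorem A, $\sum S_i^{-1}Z_iS_i=Z_0$.

*Existence.* Suppose that $C_i\in\mathfrak c_i[[t]]^\times$ have been found with

$$H_i:=C_i^{-1}S_iC_0=1+t^kX_i+O(t^{k+1})\qquad(1\le i\le n).$$

For $k=1$ we can take $C_0=1$ and $C_i=S_i(0)$, which is a scalar.

We have $\sum H_i^{-1}Z_iH_i=C_0^{-1}Z_0C_0=Z_0$. The coefficient of $t^k$ gives $\sum[Z_i,X_i]=0$. Write $X_i=c_i-c_0$ by (R), and replace $C_i$ by $C_i(1+t^kc_i)$ for $0\le i\le n$. Then $H_i\equiv1$ modulo $t^{k+1}$.

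The $t$-adic limit satisfies (5), and $C_0(0)=1$. Dividing every $C_i$ by the $N$-th root of $\det C_0$ with constant term $1$ gives the normalization.

*Uniqueness.* If $(\tilde C_i)$ is another solution, then $\tilde C_i^{-1}C_i$ does not depend on $i$. It therefore commutes with all the $Z_i$ and is a scalar series. Its constant term and its $N$-th power are both $1$, so it equals $1$.

*Multiplicativity.* By Theorem A and (5), $T_{\mu,i}(tZ)=tC_{\mu,0}Z_iC_{\mu,0}^{-1}$. The conjugating matrix is the same for every $i$, and evaluation of a series commutes with simultaneous conjugation. So (3) gives

$$S_{\mu\boxtimes\nu,i}(tZ)=C_{\mu,i}C_{\mu,0}^{-1}\cdot C_{\mu,0}\,S_{\nu,i}(tZ)\,C_{\mu,0}^{-1}=(C_{\mu,i}C_{\nu,i})(C_{\mu,0}C_{\nu,0})^{-1}. \tag{12}$$

Uniqueness finishes the proof. ∎

For faithfulness we need many rigid tuples. We obtain them from Katz's middle convolution, in the additive form of Dettweiler and Reiter [DR], and we prove the case that we use. The case $n=1$ of C(2) is immediate, so assume $n\ge2$ for the rest of this section.

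For $\lambda\in\mathbb C$, let $Z_i^\lambda$ be the $n\times n$ block matrix whose only nonzero block row is the $i$-th one, equal to

$$(Z_1,\dots,Z_{i-1},\ Z_i+\lambda,\ Z_{i+1},\dots,Z_n).$$

**Lemma 3.** Suppose that $Z$ is rigid, that $\lambda\ne0$, and that $Z_i$ and $Z_i+\lambda$ are invertible for $0\le i\le n$. Then $Z^\lambda$ is rigid. Moreover, the commutant of $Z_0^\lambda=\sum_{i\geq1} Z_i^\lambda$ contains a copy of $M_{(n-1)N}(\mathbb C)$.

*Proof.* For $i\geq 1$, the matrix $Z_i^\lambda$ maps $(\mathbb C^N)^n$ into the $i$-th summand and acts there as the invertible matrix $Z_i+\lambda$. So it is similar to $(Z_i+\lambda)\oplus0$. Likewise, $Z_0^\lambda-\lambda$ maps into the diagonal subspace and acts there as $Z_0$, so it is similar to $Z_0\oplus0$.

Each of the $n+1$ commutants thus acquires a direct summand $M_{(n-1)N}(\mathbb C)$. The sum of their dimensions is

$$(n-1)N^2+2+(n+1)(n-1)^2N^2=(n-1)(nN)^2+2.$$

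It remains to prove irreducibility. The matrix $Z_0^\lambda$ is invertible, so the algebra generated by $Z^\lambda$ contains the block projections $e_i=Z_i^\lambda(Z_0^\lambda)^{-1}$. It therefore contains $e_i(Z_0^\lambda-\lambda)e_j=E_{ij}\otimes Z_j$. Since $Z_j^{-1}$ is a polynomial in $Z_j$, it also contains all $E_{ij}\otimes1$. By Burnside's theorem the $Z_j$ generate $M_N(\mathbb C)$, so the algebra is all of $M_{nN}(\mathbb C)$. ∎

**Proposition 4.** No nonzero noncommutative polynomial vanishes on all rigid tuples.

*Proof.* Let $\mathcal I$ be the ideal of polynomials that vanish on all rigid tuples. Rigidity is preserved by nonzero scalings $Z\mapsto cZ$, so $\mathcal I$ is graded. It is also preserved by scalar shifts $Z\mapsto Z+\gamma=(Z_i+\gamma_i)_i$.

Suppose that $\mathcal I\neq0$. Choose a nonzero homogeneous $p=\sum p_wz_w\in\mathcal I$ of least degree $k$. Then $k\ge1$.

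If $Z$ is rigid, Lemma 3 gives $p((Z+\gamma)^\lambda)=0$ for generic $(\gamma,\lambda)$. This identity is polynomial in $(\gamma,\lambda)$, so $p(Z^\lambda)=0$ for every $\lambda$.

Form the same block matrices $z_i^\lambda$ from the indeterminates. The coefficient of $\lambda^1$ in any entry of $p(z^\lambda)$ then belongs to $\mathcal I$. It is homogeneous of degree $k-1$, so it is zero.

Multiplying out the matrices gives, for each $j$,

$$\sum_iz_i\,p(z^\lambda)_{ij}=\sum_{w=(i_1,\dots,i_k)}p_w\,z_{i_1}(z_{i_2}+\lambda\delta_{i_1i_2})\cdots(z_{i_k}+\lambda\delta_{i_{k-1}i_k})\,(z_j+\lambda\delta_{i_kj}).$$

Consider the coefficient of $\lambda^1$ on the right. Taking $\lambda$ from the last factor contributes $p^jz_j$. Taking it from the other factors contributes $qz_j$, where $q$ is homogeneous of degree $k-1$ and does not depend on $j$. Hence $p^j=-q$ for all $j$, which means that $p=-qs$.

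For rigid $Z$ and generic $\gamma$, the matrix $s(Z+\gamma)$ is invertible, so $q(Z+\gamma)=0$. It follows that $q(Z)=0$. Thus $q\in\mathcal I$, and minimality forces $q=0$. Then $p=0$, a contradiction. ∎

*Proof of C(2).* If $\mu$ and $\nu$ have the same factors at every rigid tuple, then by (5) every homogeneous part of $S_{\mu,i}-S_{\nu,i}$ vanishes on all rigid tuples. Proposition 4 gives $S_\mu=S_\nu$, and Theorem A gives $\mu=\nu$. ∎

## 5. Rigidity is necessary: proof of Theorem C(3)

**Lemma 5.** Let $Z$ be a direct sum of irreducible tuples, and let $\mathcal B$ be the unital algebra that it generates.

1. If $\xi\in\mathcal B^n$ satisfies $\sum\mathrm{tr}(\xi_iv_i(Z))=0$ for all cyclic polynomials $v$, then there is $X\in\mathcal B$ with $\xi_i=[X,Z_i]$ for all $i$.
2. If $(X_i)\in\mathcal B^n$ and $\sum[Z_i,X_i]=0$, then there is a cyclic polynomial $u$ with $X_i=u_i(Z)$ for all $i$.

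*Proof.* The algebra $\mathcal B$ is the direct sum of the full matrix algebras of the distinct irreducible summands. The trace form is nondegenerate on it.

(1) Define a linear map $D:\mathbb C\langle z\rangle\to\mathcal B$ by $Dz_i=\xi_i$ and $D(ab)=D(a)b(Z)+a(Z)D(b)$. If $v$ is the sum of all rotations of a nonconstant monomial $a$, then $\mathrm{tr}\,Da=\sum\mathrm{tr}(\xi_iv_i(Z))=0$. So $\mathrm{tr}\circ D=0$.

If $a(Z)=0$, then $0=\mathrm{tr}\,D(ab)=\mathrm{tr}(D(a)b(Z))$ for all $b$, and hence $Da=0$. Thus $D$ descends to a derivation of $\mathcal B$. Every derivation of $\mathcal B$ is inner.

(2) The tuple $(X_i)$ is orthogonal to every tuple $([X,Z_i])_i$. By (1), it lies in the double orthogonal complement of the space of tuples $(u_i(Z))_i$, which is that space itself. ∎

*Proof of C(3).* The coefficients of $\ell_\mu$ are traces of polynomials in $Z$. So $\ell_\mu$ is the sum of its values on the composition factors, and we may assume that $Z$ is their direct sum. A dot denotes $d/dt$.

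*Sufficiency.* Whenever a factorization (5) holds,

$$\ell_\mu=\sum_{i=1}^n\mathrm{tr}\big(Z_i\dot C_{\mu,i}C_{\mu,i}^{-1}\big)-\mathrm{tr}\big(Z_0\dot C_{\mu,0}C_{\mu,0}^{-1}\big).$$

Each map $C\mapsto\mathrm{tr}(Z_i\dot CC^{-1})$ turns products in $\mathfrak c_i[[t]]^\times$ into sums. So (12) gives additivity on each rigid composition factor. This argument uses only the existence of the factorizations. The last assertion of C(3) will therefore follow once necessity is proved.

*Necessity.* Assume additivity. Put $Y_i(t)=S_{\mu,i}(tZ)^{-1}Z_iS_{\mu,i}(tZ)$ and $Q_i=S_{\nu,i}(tY)$. By (3),

$$\ell_\nu=\ell_{\mu\boxtimes\nu}-\ell_\mu=\sum_i\mathrm{tr}(Y_i\dot Q_iQ_i^{-1}). \tag{13}$$

Take $R_\nu=s+\delta v$, with $v$ cyclic and homogeneous of degree $q\ge2$. The coefficients of $S_{\nu,i}$ are polynomials in $\delta$, and $S_{\nu,i}=1-\delta v_i+O(\delta^2)$.

Put $y(t)=\mathrm{tr}\,v(Y(t))=\sum\mathrm{tr}(Y_iv_i(Y))$. By (9), the coefficient of $-\delta$ on the right of (13) is

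$$\sum_i\mathrm{tr}\Big(Y_i\tfrac d{dt}\big(t^{q-1}v_i(Y)\big)\Big)=\tfrac d{dt}(t^{q-1}y)-\tfrac1qt^{q-1}\dot y=(q-1)t^{q-2}\big(y+\tfrac tq\dot y\big).$$

On the left it is $(q-1)t^{q-2}y(0)$. So $y+\frac tq\dot y=y(0)$, which forces $y$ to be constant.

Now take $R_\mu=s+u$, with $u$ cyclic and homogeneous of degree $r\ge2$. Then $Y_i=Z_i+t^{r-1}[u_i(Z),Z_i]+O(t^r)$. The coefficient of $t^{r-1}$ in $y$ vanishes, so (9) gives

$$\sum_i\mathrm{tr}\big([u_i(Z),Z_i]\,v_i(Z)\big)=0. \tag{14}$$

This is trivially true if $u$ or $v$ is linear. It therefore holds for all cyclic polynomials $u,v$.

Let $(X_i)\in\mathcal B^n$ satisfy $\sum[Z_i,X_i]=0$. By Lemma 5(2), we can write $X_i=u_i(Z)$. By (14) and Lemma 5(1), there is $X\in\mathcal B$ with $[X_i,Z_i]=[X,Z_i]$ for all $i$. Summing over $i$ gives $[X,Z_0]=0$.

Thus $c_0=-X$ and $c_i=X_i-X$ verify (R) in $\mathcal B$, and hence in each of its simple summands. By Lemma 2, every composition factor is rigid. ∎

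## 6. Bounded size is impossible: proof of Theorem D

### 6.1 The Lie algebra

Use $R$ to identify $G$ with $s+\mathfrak g$, where $\mathfrak g$ is the space of series of order at least $2$. Truncation in degree presents $G$ as an inverse limit of Lie groups.

The degree $k$ part of $f\star g$ is the sum of the degree $k$ parts of $f$ and $g$ and an expression in their lower parts. By induction on the degree, the inverse of a cyclic series is cyclic. So $G^{tr}$ is a subgroup, and its Lie algebra consists of the cyclic elements of $\mathfrak g$. The same observation shows that $\exp u-s$ and $u$ have the same lowest term. In particular $\exp u\ne s$ for $u\ne0$.

The Lie bracket is the antisymmetrization of the bilinear term of the group law. By (6) and (7), the coefficient of $\varepsilon\delta$ in $((s+\varepsilon u)\star(s+\delta v))_i$ is

$$v_iu_i+D'_uv_i+D''_vu_i,$$

where $D'_u$ and $D''_v$ are the derivations with $D'_uz_j=u^jz_j$ and $D''_vz_j=z_jv_j$. Writing $\{\,,\}$ for the bracket of $\mathfrak g$ and $D_u=D_u'-D_u''$, we obtain

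$$\{u,v\}_i=D_uv_i-D_vu_i-[u_i,v_i],\qquad D_uz_j=u^jz_j-z_ju_j. \tag{15}$$

Let $\rho$ be a continuous homomorphism from $G$ or $G^{tr}$ to $GL_N(E)$. Each truncation of $\rho$ takes values in a Lie group. Lie groups have no small subgroups, so this truncation factors through a truncation of the source. A continuous homomorphism of Lie groups is smooth.

Consequently $\rho$ has a differential $d\rho$, which is a homomorphism of real Lie algebras into $M_N(E)$, and $d\rho(u)=0$ implies $\rho(\exp u)=1$. In each part of Theorem D it therefore suffices to find one $u\ne0$ that is killed by every $d\rho$.

### 6.2 Proof of D(2)

Let $Z$ be rigid. A cyclic polynomial $u$ satisfies $\sum[z_i,u_i]=0$. By (R), we can write $u_i(Z)=c_i-c_0$ with $c_i\in\mathfrak c_i$, and this expression is unique if we require $\mathrm{tr}\,c_0=0$. Put $\theta(u)=-c_0$.

For every polynomial $a$ we have $(D_ua)(Z)=-[c_0,a(Z)]$, as one checks on the generators. If similarly $v_i(Z)=c_i'-c_0'$, then (15) gives

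$$\{u,v\}_i(Z)=-[c_i,c_i']+[c_0,c_0'].$$

So $\theta$ is a Lie homomorphism on the cyclic polynomials in $\mathfrak g$.

Every traceless $X\in\mathfrak c_0$ lies in its image. To see this, apply Lemma 5(2) to $(X,\dots,X)$ and discard the linear part of the resulting polynomial.

Put $r=N^2+1$. By iterating Lemma 3 with generic shifts, choose $Z$ so that $\mathfrak c_0$ contains a copy of $M_{r+2}(\mathbb C)$. Choose $u^{(j)}$ with $\theta(u^{(j)})=E_{j,j+1}$ for $1\le j\le r+1$, and set

$$u=\sum_{\sigma\in \mathfrak S_r}\mathrm{sgn}(\sigma)\ \mathrm{ad}\,u^{(\sigma1)}\cdots\mathrm{ad}\,u^{(\sigma r)}\,\big(u^{(r+1)}\big).$$

Then $\theta(u)=E_{1,r+2}$, so $u\ne0$. In $M_N(E)$ with $E$ commutative, the same expression is $E$-multilinear and alternating in $r>N^2$ arguments, so it vanishes. Hence $d\rho(u)=0$. ∎

### 6.3 Proof of D(1)

Formula (15) has integer structure constants. For a field $F$ of characteristic zero, let $\mathfrak g_F$ be the Lie algebra of polynomials over $F$ of order at least $2$. Put $\mathfrak k_F=z_1F\langle z\rangle z_1$.

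**Lemma 6.** In every finite-dimensional representation of $\mathfrak g_F$ over $F$, the image of $\mathfrak k_F$ is solvable.

*Proof.* Let $B=F\langle z\rangle z_1$, an associative algebra without unit, and let $B^+$ be its unitization. For $v\in\mathfrak k_F$ we have $D_v=0$. So for $b\in B$, formula (15) gives

$$\{u,z_1b\}=z_1\nabla_ub,\qquad\nabla_ub:=D_ub+[b,u_1].$$

The map $\nabla_u$ is a derivation with $\nabla_uz_1=(u^1-u_1)z_1$, so it preserves $B$. Hence $\mathfrak k_F$ is an ideal of $\mathfrak g_F$. The map $b\mapsto-z_1b$ identifies $B$, with its commutator bracket, with $\mathfrak k_F$.

Let $J\subset B$ be the preimage of the solvable radical of the image of $\mathfrak k_F$. Then $B/J$ is a finite-dimensional semisimple Lie algebra. The radical is stable under derivations, so $J$ is stable under every $\nabla_u$. We must show that $J=B$.

*Step 1: $J$ contains a $\nabla$-stable associative ideal of finite codimension.* Since $B/J$ has no centre, $J=\{x\in B:[x,B]\subset J\}$. The identity $[xy,b]=[x,yb]+[y,bx]$ then shows that $J$ is an associative subalgebra. This device is Herstein's [H].

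The set $J'=\{x\in J:xB\subset J\}$ is a right ideal of $B$. It has finite codimension, because it is the kernel of the action of $J$ on $B/J$ by left multiplication. Similarly, right multiplication on $B/J'$ shows that

$$I=\{x\in J':Bx\subset J'\}=\{x\in B:B^+xB^+\subset J\}$$

has finite codimension. It is a two-sided ideal contained in $J$. The Leibniz rule shows that it is stable under every $\nabla_u$.

*Step 2: $B/I$ is solvable as a Lie algebra.* Let $L_x$ denote left multiplication by $x$ on $B^+/I$, and put $\tau(x)=\mathrm{Tr}\,L_x$. Then $\tau$ is a trace on $B$. Also $\tau(\nabla_ux)=0$, since $L_{\nabla_ux}=[\nabla_u,L_x]$.

Let $c$ be a nonconstant monomial that does not end in $z_1$, and put $u=z_1c$. Then $\nabla_uz_1=-cz_1$. So for $k\ge1$,

$$0=\tau(\nabla_u(z_1^k))=-k\,\tau(cz_1^k).$$

The monomials $cz_1^k$ are all the monomials of $B$ other than the powers of $z_1$. They span an ideal $\mathcal N$, and $B/\mathcal N$ is commutative.

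For $x\in\mathcal N$, all powers of $L_x$ have trace zero, so $x$ is nilpotent in $B/I$. The image of $\mathcal N$ in $B/I$ is thus a finite-dimensional nil algebra, and hence nilpotent. Therefore $B/I$ is solvable as a Lie algebra. Its semisimple quotient $B/J$ must be zero. ∎

*Proof of D(1).* We first note that $E$ has a separating family of homomorphisms $\eta:E\to\Delta$, where each $\Delta$ is a division ring contained in some $M_m(F)$, with $F$ algebraically closed of characteristic zero.

For commutative $E$, use its field of fractions. For noncommutative $E$, use Amitsur's theorem [Ro] that generic $m\times m$ matrices $\xi_1,\dots,\xi_d$ lie in a division subring $\Delta_m$ of the matrices over the field of rational functions in their entries. Map $E$ to $\Delta_m((t))$ by $x_j\mapsto t\xi_j$. These maps separate points, because no nonzero polynomial vanishes on matrices of all sizes.

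Fix $\rho$ and $\eta$. Restrict $\eta\circ d\rho$ to $\mathfrak g_{\mathbb Q}$ and extend it $F$-linearly. This gives a representation of $\mathfrak g_F$ in $M_{Nm}(F)$. By Lemma 6 and Lie's theorem, the image $\mathcal X\subset M_N(\Delta)$ of $\{\mathfrak k_{\mathbb Q},\mathfrak k_{\mathbb Q}\}$ is simultaneously strictly triangularizable over $F$. So all sufficiently long products of elements of $\mathcal X$ vanish.

Define right $\Delta$-subspaces by $W_0=\Delta^N$ and $W_{j+1}=\sum_{x\in\mathcal X}xW_j$. They decrease and eventually reach zero, so they decrease strictly until they do. Hence $W_N=0$, and every product of $N$ elements of $\mathcal X$ vanishes.

The bound $N$ does not depend on $\eta$. So $d\rho$ kills every iterated bracket of $N$ elements of $\{\mathfrak k_{\mathbb Q},\mathfrak k_{\mathbb Q}\}$.

Some such bracket is nonzero. Indeed, $z_1$ and $z_2z_1$ generate a free associative subalgebra of $\mathbb Q\langle z\rangle z_1$. So $\mathfrak k_{\mathbb Q}$ contains a free Lie algebra on two generators, whose derived algebra is not nilpotent. Any nonzero bracket of this kind is the required element $u$. ∎

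## References

- [AT] A. Alekseev, C. Torossian, *The Kashiwara–Vergne conjecture and Drinfeld's associators*, Ann. of Math. 175 (2012); arXiv:0802.4300.
- [D] K. Dykema, *On the S-transform over a Banach algebra*, J. Funct. Anal. 231 (2006), 90–110; *Multilinear function series and transforms in free probability theory*, Adv. Math. 208 (2007), 351–407.
- [DR] M. Dettweiler, S. Reiter, *An algorithm of Katz and its application to the inverse Galois problem*, J. Symbolic Comput. 30 (2000).
- [ER] K. Ebrahimi-Fard, T. Ringeard, *A post-group theoretic perspective on the operator-valued S-transform in free probability*, arXiv:2402.16450.
- [FM] R. Friedrich, J. McKay, *The S-transform in arbitrary dimensions*, arXiv:1308.0733; *Almost commutative probability theory*, arXiv:1309.6194.
- [H] I. N. Herstein, *Topics in Ring Theory*, University of Chicago Press, 1969.
- [K] N. Katz, *Rigid Local Systems*, Princeton University Press, 1996.
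- [Ma] A. W. Marcus, *A class of multivariate polynomial convolutions (and applications)*, arXiv:2010.08996.
- [MN] M. Mastnak, A. Nica, *Hopf algebras and the logarithm of the S-transform in free probability*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0807.4169.
- [NS] A. Nica, R. Speicher, *On the multiplication of free n-tuples of non-commutative random variables*, Amer. J. Math. 118 (1996); arXiv:funct-an/9604011.
- [Ro] L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980.
- [Sp] R. Speicher, *A short proof for the twisted multiplicativity property of the operator-valued S-transform*, arXiv:2207.03896.
- [V] D. Voiculescu, *Multiplication of certain non-commuting random variables*, J. Operator Theory 18 (1987), 223–235.
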